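\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, url}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:locus}}
\newtheorem*{thmC}{Theorem \ref{thm:real}}
\numberwithin{equation}{section}

\begin{document}

\title{Elementary positivity of Macdonald polynomials at $t = q^{-k}$}
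\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at $t = q^{-k}$ the normalized integral form Macdonald polynomial $J_\mu$ is a non-negative combination of elementary symmetric functions, for every partition $\mu$, every positive integer $k$, and every real $q > 0$. We determine which coefficients are non-zero and show that no other positive $q, t \neq 1$ have this property. This establishes, at each real value of $q$, an $e$-positivity conjectured by Haglund, Kim, Oh, and Yoo and proven by them for hooks. The key step is to read an identity of Langmann, Noumi, and Shiraishi as a quadratic equation with non-negative coefficients for the Macdonald function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Macdonald polynomials $P_\mu(X; q, t)$ deform the characters of $GL_N$, and a basic question about them is how much of the positivity of characters survives. Macdonald's branching rule shows that their monomial coefficients are non-negative for $0 < q, t < 1$ (see \cite{Mac}). At $t = q^k$, Etingof and Kirillov~Jr.\ expressed them in \cite{EK} as ratios of traces of quantum group intertwiners, and Sun derived the branching rule from this expression in \cite{Sun}. Sun's argument passes through Macdonald operators and double affine Hecke algebras with parameters on the opposite curves $t = q^{-k}$. There the branching coefficients change sign and may have poles. Nevertheless, Haglund, Kim, Oh, and Yoo conjectured in \cite{HKOY} that on these curves the normalized integral forms expand positively in elementary symmetric functions, which are the characters of tensor products of exterior powers.

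In this paper we prove this positivity for all partitions, all $k$, and all real $q > 0$, and we show that it characterizes the curves $t = q^{-k}$. The expansion in elementary symmetric functions is governed by the inverse of the matrix produced by the branching rule. By the adjunction between Macdonald operators used in \cite{Sun}, this inverse is given by a Macdonald function. We show that this function obeys a recursion without signs whenever $0 < q < 1$ and $t > 0$ lies outside the interval $(q, 1)$.

The rest of the introduction fixes conventions, states the results and their limitations, and compares them with earlier work.

\subsection{Macdonald polynomials}

We follow the notation of \cite[Chapter VI]{Mac}. For a box $b$ of a partition $\mu$, let $a(b)$ and $l(b)$ be its arm and leg lengths. The integral form of $P_\mu$ is
\[
J_\mu(X; q, t) = \prod_{b \in \mu} \big(1 - q^{a(b)} t^{l(b) + 1}\big) \, P_\mu(X; q, t).
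\]
Write $\mu'$ for the conjugate partition, $\leq$ for the dominance order, and $n(\mu) = \sum_i (i - 1)\mu_i$. For an integer vector $\gamma$, set $e_\gamma = \prod_i e_{\gamma_i}$, where $e_r = 0$ for $r < 0$. A symmetric function with real coefficients is \emph{$e$-positive} if it is a non-negative linear combination of the $e_\nu$. By the Pieri rule, such a function is also Schur positive.

\subsection{Positivity on the curves $t = q^{\pm k}$}

Haglund conjectured that $J_\mu(X; q, q^k)/(1 - q)^{|\mu|}$ is Schur positive for positive integers $k$ (see \cite{Yoo, Bha}). For the opposite sign, we define
\begin{equation} \label{eq:f-def}
F^k_\mu(X; q) = \frac{J_\mu(X; q^{-1}, q^k)}{(1 - q)^{|\mu|}} = \sum_{\nu} F^k_{\mu\nu}(q) \, e_{\nu'}(X).
\end{equation}
Replacing $q$ by $q^{-1}$ gives $J_\mu(X; q, q^{-k})/(1 - q)^{|\mu|}$ up to the factor $(-q)^{|\mu|}$. Each term in the formula of \cite[Proposition 8.1]{HHL} for $J_\mu$ is a monomial times $|\mu|$ factors of the form $1 - q^i t^j$. Hence $F^k_{\mu\nu}(q) \in \ZZ[q^{\pm 1}]$. For example,
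\[
F^k_{(2, 1)}(X; q) = [k]^2 \Big([2k - 1] \, e_{2} e_1 + q^{-1}(1 + q^k + q^{2k}) \, e_3\Big), \qquad [m] = \frac{1 - q^m}{1 - q}.
\]
The $e$-positivity of this specialization is conjectured in \cite[Conjecture 1.1]{HKOY} and proven there when $\mu$ is a hook.

\subsection{Regularization of partitions}

Fix $k$. The $d$th \emph{ladder} is the set of positions $(i, j)$ with $i, j \geq 1$ and $k(i - 1) + (j - 1) = d$. We call $\mu$ \emph{restricted} if $\mu_i - \mu_{i + 1} \leq k$ for all $i \geq 1$. For each $\mu$ there is a unique restricted partition $\mu^\circ$ with as many boxes as $\mu$ on every ladder. It is obtained by sliding the boxes of $\mu$ down their ladders. Up to conjugation, this is the $(k + 1)$-regularization of James \cite{Jam}.

\subsection{Statement of the main results}

Our main result gives the sign of every coefficient in (\ref{eq:f-def}).

\begin{thmA}
Let $k$ be a positive integer and let $\mu, \nu$ be partitions of the same size. If $\nu \leq \mu^\circ$, then $F^k_{\mu\nu}(q) > 0$ for all real $q > 0$. Otherwise, $F^k_{\mu\nu} = 0$.
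\end{thmA}

The integrality of $k$ cannot be relaxed, and we obtain the full locus of $e$-positivity.

\begin{thmB}
Let $q, t \neq 1$ be positive real numbers. Then $J_\mu(X; q, t)/(1 - t)^{|\mu|}$ is $e$-positive for all $\mu$ if and only if $t = q^{-k}$ for a positive integer $k$.
\end{thmB}

We deduce Theorem \ref{thm:main} from a result for a single partition and arbitrary real parameters. It says that as $q$ increases from $1$, positivity holds until the first zero of the factor relating $J_\mu$ to $P_\mu$.

\begin{thmC}
Suppose that $q > 1 > t > 0$ and that $q^{a(b)} t^{l(b) + 1} < 1$ for every box $b$ of $\mu$. Then the coefficient of $e_{\nu'}$ in $P_\mu(X; q, t)$ is positive if $\nu \leq \mu$ and zero otherwise.
\end{thmC}

\begin{remark}
Theorem \ref{thm:main} concerns the values of the Laurent polynomials $F^k_{\mu\nu}(q)$. We do not prove the stronger statement that each of their coefficients is non-negative, although Proposition \ref{prop:reg} reduces it to restricted $\mu$. We also do not prove Haglund's conjecture at $t = q^k$.
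\end{remark}

\subsection{Degenerations of our results and connections to recent work}

We describe the Jack limit, the relation to chromatic symmetric functions, and the origin of the tools we use.

\begin{itemize}
\item At $q = 1$, the function $F^k_\mu$ becomes the Jack polynomial $k^{|\mu|} J_\mu^{(-1/k)}$. In Corollary \ref{corr:jack} we conclude that this polynomial is the character of a direct sum of tensor products of exterior powers.

\item For $k = 1$ and $\mu$ a staircase, the formula of \cite{KS} identifies $J_\mu^{(-1)}$ with the chromatic symmetric function of a unit interval graph. In this case Corollary \ref{corr:jack} is an instance of the Stanley-Stembridge conjecture. That conjecture was proven by Hikita in \cite{Hik}, who showed that the $q$-analogues of Shareshian and Wachs \cite{SW} are $e$-positive at each real $q > 0$. Theorem \ref{thm:main} is the corresponding statement for Macdonald polynomials. Coefficientwise positivity for graphs was obtained later in the preprint \cite{OAI}. Our proof uses none of these results.

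\item Lassalle and Schlosser gave an explicit expansion of $P_\mu$ in the $e_\nu$ in \cite{LS} by inverting the Pieri rule. Its coefficients involve determinants. Proposition \ref{prop:raising} is the raising operator form of this expansion proposed by Shiraishi in \cite{Shi} (see also \cite{NS}). We include a short proof; what is new is the sign of its coefficients.

\item At $t = q^k$, the Macdonald function is, up to normalization, the trace on a Verma module studied in \cite{ES} and \cite[Section 1.7]{Sun}. Theorem \ref{thm:pos} applies to these traces. The identity from which it is derived is due to \cite{LNS} and is a formal relative of Cherednik's Macdonald-Mehta identity \cite{Che}. In the limit $t = q^\kappa$ and $q \to 1$, the condition $t \notin (q, 1)$ says that the Calogero-Sutherland coupling $\kappa(\kappa - 1)$ is non-negative, and the positivity is visible in the classical recursion for Harish-Chandra series.
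\end{itemize}

\subsection{Outline of method and organization}

The linear difference equation for the Macdonald function has coefficients of both signs, so we replace it. The function is also an eigenfunction of an operator whose kernel is built from the function itself and a Gaussian. After a change of normalization, the resulting quadratic equation involves $t$ only through a single infinite product, whose logarithm has non-negative coefficients. This gives Theorem \ref{thm:real}. Its hypothesis holds on the curve $t = q^{-k}$ for restricted partitions, and a fixed point argument on the Hilbert scheme reduces every partition to a restricted one.

In Section 2, we recall the Macdonald function and use it to expand $P_\mu$ in elementary symmetric functions. In Section 3, we prove that the Macdonald function is positive. In Section 4, we prove Theorem \ref{thm:real}. In Section 5, we specialize to $t = q^{-k}$ and prove Theorems \ref{thm:main} and \ref{thm:locus}.

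\section{Macdonald functions and adjoints of Macdonald operators}

\subsection{Notations}

Fix $N \geq 1$ and set $\KK = \QQ(q, t)$. Let $\eps_1, \ldots, \eps_N$ be the standard basis of $\ZZ^N$, and let $(\cdot, \cdot)$ be the standard inner product. Define
\[
R_+ = \{\eps_j - \eps_i \mid i < j\}, \qquad \alpha_i = \eps_{i + 1} - \eps_i, \qquad Q_+ = \sum_{i = 1}^{N - 1} \ZZ_{\geq 0} \, \alpha_i.
\]
With this choice of sign, $x^\alpha$ for $\alpha \in R_+$ runs over the ratios $x_j/x_i$ with $i < j$. For partitions $\eta, \zeta$ with at most $N$ parts, we have $\eta \leq \zeta$ if and only if $\eta - \zeta \in Q_+$. The \emph{height} of $\sum_i b_i \alpha_i$ is $\sum_i b_i$. Note that $(\sigma, \sigma)$ is even for $\sigma \in Q_+$.

Let $\cR$ be the ring obtained from $\KK[[x^{\alpha_1}, \ldots, x^{\alpha_{N - 1}}]]$ by adjoining all Laurent monomials in $x$, and let $\CT: \cR \to \KK$ be the constant term. The Vandermonde product
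\[
V = \prod_{i < j} (x_i - x_j) = x^\delta \prod_{\alpha \in R_+} (1 - x^\alpha), \qquad \delta = (N - 1, \ldots, 1, 0),
\]
is invertible in $\cR$. Write $T_{u, i}$ for the operator which replaces $x_i$ by $u x_i$. We regard $(z; q)_\infty = \prod_{m \geq 0}(1 - zq^m)$ as a power series in $z$, so that
\begin{equation} \label{eq:log}
\log (z; q)_\infty = - \sum_{m \geq 1} \frac{z^m}{m(1 - q^m)}.
\end{equation}

\subsection{The Macdonald function}

Consider the Macdonald operators
\[
D^{\pm}(q, t) = \sum_{i = 1}^N \frac{T_{t, i}^{\pm 1} V}{V} \, T_{q, i}^{\pm 1}.
\]
For a partition $\eta$ with at most $N$ parts, $P_\eta(x_1, \ldots, x_N; q, t)$ is an eigenfunction of $D^+(q, t)$ with eigenvalue $\sum_i q^{\eta_i} t^{N - i}$.

The \emph{Macdonald function} is a series
\[
f(x | s; q, t) = \sum_{\beta \in Q_+} f_\beta(s) \, x^\beta, \qquad f_0 = 1,
\]
given explicitly in \cite{NS} and denoted by $f_N(x|s|q,t)$ in \cite[Section 2.1]{LNS}. Each $f_\beta(s)$ is a polynomial over $\KK$ in the $s^{\alpha_i}$ divided by a product of factors $1 - q^m s^\alpha$ with $m \in \ZZ$ and $\alpha \in R_+$. In particular, it has a Taylor expansion in the $s^{\alpha_i}$. We need two known results about $f$.

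\begin{prop}[{\cite{NS}; see \cite[Section 2.1]{LNS}}] \label{prop:ns}
The Macdonald function has the following properties.
\begin{itemize}
\item[(a)] For $\lambda \in \ZZ^N$ and $s_i = q^{\lambda_i} t^{N - i}$, the series $x^\lambda f(x | s; q, t)$ is an eigenfunction of $D^\pm(q, t)$ with eigenvalue $\sum_i s_i^{\pm 1}$.
\item[(b)] Its value at $s^{\alpha_1} = \cdots = s^{\alpha_{N - 1}} = 0$ is
\[
f(x | 0; q, t) = \prod_{\alpha \in R_+} \frac{(q x^\alpha; q)_\infty}{(q x^\alpha/t; q)_\infty}.
\]
\end{itemize}
\end{prop}

For the second result, write $t = q^\kappa$ and $\Delta = \sum_i (x_i \partial_{x_i} + (N - i)\kappa)^2$.

\begin{prop}[{\cite[Proposition 4.2]{LNS}}] \label{prop:lns}
Define the operator
\[
\mathcal{T} = \sum_{\beta \in Q_+} x^\beta \circ q^{\Delta/2} \circ f_\beta(x) \prod_{\alpha \in R_+} \frac{(x^\alpha; q)_\infty}{(t x^\alpha; q)_\infty},
\]
where $f_\beta(x)$ is expanded as a Taylor series. For $\lambda \in \CC^N$ and $s_i = q^{\lambda_i} t^{N - i}$ away from the poles of $f$, the series $x^\lambda f(x | s; q, t)$ is an eigenfunction of $\mathcal{T}$ with eigenvalue $q^{(\lambda + \kappa\delta, \lambda + \kappa\delta)/2}$.
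\end{prop}

\subsection{Adjoints of Macdonald operators}

Taking adjoints exchanges the parameters $t$ and $q/t$. This was used for a Jackson sum in \cite[Proposition 2.3]{Sun}; we need it for the constant term.

\begin{lemma} \label{lem:adj}
For $g, h \in \cR$, we have
\[
\CT\big[V \, h \cdot D^+(q, t) g\big] = \CT\big[V \, g \cdot D^-(q, q/t) h\big].
\]
\end{lemma}
\begin{proof}
The constant term is invariant under $T_{q, i}^{-1}$, so
\[
\CT\big[h \cdot (T_{t, i} V) \cdot T_{q, i} g\big] = \CT\big[g \cdot (T_{q/t, i}^{-1} V) \cdot T_{q, i}^{-1} h\big].
\]
Summing over $i$ gives the claim.
\end{proof}

For a partition $\eta$ with at most $N$ parts, define $\chi^\eta_\beta(q, t) \in \KK$ by
\begin{equation} \label{eq:chi-def}
\sum_{\beta \in Q_+} \chi^\eta_\beta(q, t) \, x^\beta = \prod_{\alpha \in R_+} (1 - x^\alpha) \cdot f(x | s; q, q/t), \qquad s_i = q^{-\eta_i} t^{i - N}.
\end{equation}
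The substitution is allowed because $s_j/s_i = q^{\eta_i - \eta_j} t^{j - i}$ is not a power of $q$ in $\KK$ for $i < j$.

\begin{prop} \label{prop:raising}
If $\mu_1 \leq N$, then
\[
P_\mu(X; q, t) = \sum_{\beta \in Q_+} \chi^{\mu'}_\beta(t, q) \, e_{\mu' - \beta}(X).
\]
Only finitely many terms in the sum are non-zero.
\end{prop}
\begin{proof}
For $\eta$ and $s$ as in (\ref{eq:chi-def}), set $h = x^{-\eta - \delta} f(x | s; q, q/t)$. Since $s_i = q^{-\eta_i - \delta_i} (q/t)^{N - i}$, Proposition \ref{prop:ns}(a) gives
\[
D^-(q, q/t) h = \Big(\sum_i q^{\eta_i} t^{N - i}\Big) h.
\]
Consider the functional $\ell_\eta(g) = \CT[V h g]$. The eigenvalues of $D^+(q, t)$ on the Macdonald polynomials are distinct in $\KK$, so Lemma \ref{lem:adj} shows that $\ell_\eta(P_\zeta) = 0$ for $\zeta \neq \eta$. The series $x^{-\eta} P_\eta$ and $x^\eta V h$ are supported on $Q_+$ and have constant term $1$, so $\ell_\eta(P_\eta) = 1$. Finally, $\ell_\eta(x^\gamma) = \chi^\eta_{\eta - \gamma}(q, t)$ if $\eta - \gamma \in Q_+$, and $\ell_\eta(x^\gamma) = 0$ otherwise.

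The dual Cauchy identity \cite[VI.5.4]{Mac} states that
\[
\sum_\zeta P_{\zeta'}(X; q, t) P_\zeta(x; t, q) = \prod_{i, j} (1 + X_i x_j) = \sum_{\gamma \in \ZZ_{\geq 0}^N} e_\gamma(X) \, x^\gamma.
\]
Apply $\ell_{\mu'}$, with $q$ and $t$ exchanged, to its component of degree $|\mu|$ in $x$.
\end{proof}

\section{Positivity of the Macdonald function}

\subsection{A quadratic equation}

Define the normalized Macdonald function and its Taylor coefficients by
\[
\varphi(x | s; q, t) = \frac{f(x | s; q, t)}{f(x | 0; q, t)} = \sum_{\beta \in Q_+} \varphi_\beta(s) \, x^\beta, \qquad \varphi_\beta(s) = \sum_{\gamma \in Q_+} \varphi_{\beta, \gamma} \, s^\gamma.
\]
Each $\varphi_\beta(s)$ is a rational function, and by construction
\begin{equation} \label{eq:init}
\varphi_0(s) = 1, \qquad \varphi_{\beta, 0} = 0 \text{ for $\beta \neq 0$}.
\end{equation}
Define also
\[
W(y) = \prod_{\alpha \in R_+} \frac{(y^\alpha; q)_\infty (q y^\alpha; q)_\infty}{(t y^\alpha; q)_\infty (q y^\alpha/t; q)_\infty} = \sum_{\omega \in Q_+} w_\omega \, y^\omega.
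\]

\begin{prop} \label{prop:rec}
For non-zero $\beta \in Q_+$, we have
\begin{equation} \label{eq:rec}
\big(1 - q^{(\beta, \beta)/2} s^\beta\big) \varphi_\beta(s) = \sum q^{(\sigma, \sigma)/2} s^\sigma \, \varphi_{\beta_1, \gamma} \, w_\omega \, \varphi_{\beta_2}(s),
\end{equation}
where the sum is over the finite set of $\beta_1, \beta_2, \gamma, \omega, \sigma \in Q_+$ with
\[
\sigma = \gamma + \omega + \beta_2, \qquad \beta_1 + \sigma = \beta, \qquad \beta_1 \neq \beta, \qquad \beta_2 \neq \beta.
\]
\end{prop}
\begin{proof}
With $\lambda$ and $s$ as in Proposition \ref{prop:lns}, we have
\[
q^{\Delta/2} x^{\lambda + \sigma} = q^{(\lambda + \kappa\delta, \lambda + \kappa\delta)/2} \, q^{(\sigma, \sigma)/2} s^\sigma \, x^{\lambda + \sigma}.
\]
Introduce auxiliary variables $y$, and let $\cG$ be the map on power series in $x$ and $y$ which is linear over functions of $s$ and sends $x^\beta y^\sigma$ to $q^{(\sigma, \sigma)/2} s^\sigma x^{\beta + \sigma}$. After dividing by $x^\lambda$ and by the eigenvalue, Proposition \ref{prop:lns} reads
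\[
f(x | s) = \cG\left( f(x | y) \prod_{\alpha \in R_+} \frac{(y^\alpha; q)_\infty}{(t y^\alpha; q)_\infty} \, f(y | s) \right),
\]
where we omit $q, t$ and expand $f(x | y)$ as a Taylor series in $y$. This holds for generic values of the parameters, so the coefficient of each $x^\beta$ is an identity in $\KK(s)$.

Now write $f(x | \cdot) = f(x | 0) \varphi(x | \cdot)$ and $f(y | s) = f(y | 0) \varphi(y | s)$. The factor $f(x | 0)$ passes through $\cG$ and cancels. By Proposition \ref{prop:ns}(b), the factor $f(y | 0)$ combines with the product over $R_+$ to give $W(y)$. We obtain
\[
\varphi(x | s) = \cG\big( \varphi(x | y) \, W(y) \, \varphi(y | s) \big).
\]
The coefficient of $x^\beta$ on the right is the sum in (\ref{eq:rec}) taken without the conditions $\beta_1 \neq \beta$ and $\beta_2 \neq \beta$. If $\beta_1 = \beta$, then $\gamma = 0$, and the term vanishes by (\ref{eq:init}). If $\beta_2 = \beta$, then $\beta_1 = \gamma = \omega = 0$, and the term is $q^{(\beta, \beta)/2} s^\beta \varphi_\beta(s)$. Moving it to the left gives (\ref{eq:rec}).
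\end{proof}

\subsection{Signs of the coefficients}

We first control the factors on the left side of (\ref{eq:rec}).

\begin{lemma} \label{lem:denom}
Let $0 < q < 1$, and let $s_1, \ldots, s_N > 0$ satisfy $q s^\alpha < 1$ for all $\alpha \in R_+$. Then $q^{(\sigma, \sigma)/2} s^\sigma < 1$ for all non-zero $\sigma \in Q_+$.
\end{lemma}
\begin{proof}
Write $\sigma = \sum_i b_i \alpha_i$ and set $b_0 = b_N = 0$, so that $\sigma_i = b_{i - 1} - b_i$. For each $m \geq 1$, divide $\{i \mid b_i \geq m\}$ into maximal intervals. The sum of the $\alpha_i$ over an interval lies in $R_+$, so this writes $\sigma$ as a sum of some number $r \geq 1$ of elements of $R_+$. Counting the left endpoints of the intervals, we find
\[
r = \sum_i \max(b_i - b_{i - 1}, 0) = \frac{1}{2} \sum_i |\sigma_i| \leq \frac{(\sigma, \sigma)}{2}.
\]
Therefore $q^{(\sigma, \sigma)/2} s^\sigma \leq q^r s^\sigma$, and the latter is a product of $r$ numbers of the form $q s^\alpha$.
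\end{proof}

\begin{theorem} \label{thm:pos}
Suppose that $0 < q < 1$ and that either $t \geq 1$ or $0 < t \leq q$.
\begin{itemize}
\item[(a)] All Taylor coefficients $\varphi_{\beta, \gamma}$ are regular and non-negative at $(q, t)$.
\item[(b)] If $s_1, \ldots, s_N > 0$ satisfy $q s^\alpha < 1$ for all $\alpha \in R_+$, then each rational function $\varphi_\beta$ is regular and non-negative at $(q, t, s)$.
\end{itemize}
\end{theorem}
\begin{proof}
First treat $q$, $t$, and $s$ as indeterminates. Let $\cS \subset \KK$ be the set of polynomials in $q$ and the $w_\omega$ with non-negative integer coefficients. We claim that each $\varphi_\beta(s)$ is a polynomial with coefficients in $\cS$ in the quantities
\begin{equation} \label{eq:gens}
s^{\alpha_i} \quad (1 \leq i < N) \qquad \text{and} \qquad \frac{1}{1 - q^{(\sigma, \sigma)/2} s^\sigma} \quad (0 \neq \sigma \in Q_+).
\end{equation}
Expanding the geometric series shows that if the claim holds for $\beta$, then $\varphi_{\beta, \gamma} \in \cS$ for every $\gamma$.

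We induct on the height of $\beta$, the case $\beta = 0$ being (\ref{eq:init}). In every term of (\ref{eq:rec}), both $\beta_1$ and $\beta_2$ have smaller height than $\beta$. Hence $\varphi_{\beta_1, \gamma} \in \cS$, and $\varphi_{\beta_2}(s)$ has the claimed form. Dividing by $1 - q^{(\beta, \beta)/2} s^\beta$ completes the induction.

Now specialize. By (\ref{eq:log}), we have
\[
\log W(y) = \sum_{\alpha \in R_+} \sum_{m \geq 1} \frac{(t^m - 1)(1 - q^m t^{-m})}{m(1 - q^m)} \, y^{m\alpha}.
\]
The two factors in the numerator are both non-negative if $t \geq 1$ and both non-positive if $0 < t \leq q$. Exponentiating, we see that each $w_\omega$, and hence each element of $\cS$, is regular and non-negative at $(q, t)$. This proves (a). Under the hypothesis of (b), the quantities (\ref{eq:gens}) are regular and positive by Lemma \ref{lem:denom}, which proves (b).
\end{proof}

\begin{remark}
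The condition on $t$ is sharp. For $N \geq 2$, equation (\ref{eq:rec}) gives
\[
\varphi_{\alpha_1}(s) = \frac{(t - 1)(1 - q/t)}{1 - q} \cdot \frac{q s^{\alpha_1}}{1 - q s^{\alpha_1}},
\]
whose non-zero Taylor coefficients are negative for $q < t < 1$.
\end{remark}

\section{Elementary positivity for real parameters}

We now apply Theorem \ref{thm:pos} to the expansion in Proposition \ref{prop:raising}. We keep track of a lower bound, which will give strict positivity in the Jack limit.

\begin{prop} \label{prop:chi-pos}
Suppose that $0 < q < 1 < t$ and that $q^{\eta_i - \eta_j + 1} t^{j - i} < 1$ for $1 \leq i < j \leq N$. Then for $\beta = \sum_i b_i \alpha_i \in Q_+$, the function $\chi^\eta_\beta$ is regular at $(q, t)$, and
\[
\chi^\eta_\beta(q, t) \geq \prod_{i = 1}^{N - 1} \prod_{m = 0}^{b_i - 1} \frac{t - q^m}{1 - q^{m + 1}} > 0.
\]
\end{prop}
\begin{proof}
Combining (\ref{eq:chi-def}) with Proposition \ref{prop:ns}(b) at parameters $(q, q/t)$, we obtain
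\begin{equation} \label{eq:chi-phi}
\sum_{\beta \in Q_+} \chi^\eta_\beta(q, t) \, x^\beta = \prod_{\alpha \in R_+} \frac{(x^\alpha; q)_\infty}{(t x^\alpha; q)_\infty} \cdot \varphi(x | s; q, q/t), \qquad s_j/s_i = q^{\eta_i - \eta_j} t^{j - i}.
\end{equation}
We have $0 < q/t < q$, and the hypothesis on $\eta$ says that $q s^\alpha < 1$ for all $\alpha \in R_+$. By Theorem \ref{thm:pos}(b), the last factor in (\ref{eq:chi-phi}) has regular and non-negative coefficients. By the $q$-binomial theorem,
\[
\frac{(z; q)_\infty}{(tz; q)_\infty} = \sum_{r \geq 0} z^r \prod_{m = 0}^{r - 1} \frac{t - q^m}{1 - q^{m + 1}}
\]
has positive coefficients. Every factor in (\ref{eq:chi-phi}) has constant term $1$, so retaining only the factors indexed by $\alpha_1, \ldots, \alpha_{N - 1}$ gives the bound.
\end{proof}

\begin{theorem} \label{thm:real}
Suppose that $q > 1 > t > 0$ and that $q^{a(b)} t^{l(b) + 1} < 1$ for every box $b$ of $\mu$. Then the coefficient $E_{\mu\nu}(q, t)$ of $e_{\nu'}$ in $P_\mu(X; q, t)$ is positive if $\nu \leq \mu$ and zero otherwise. More precisely, for $\nu \leq \mu$ and $b_i = \sum_{j \leq i} (\nu_j' - \mu_j')$, we have
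\begin{equation} \label{eq:bound}
E_{\mu\nu}(q, t) \geq \prod_{i = 1}^{\mu_1 - 1} \prod_{m = 0}^{b_i - 1} \frac{q - t^m}{1 - t^{m + 1}}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $\mu$ is non-empty. Take $N = \mu_1$ and $\eta = \mu'$. For $1 \leq i < j \leq N$, the box $b$ of $\mu$ in row $\eta_j$ and column $i$ has $l(b) = \eta_i - \eta_j$ and $a(b) \geq j - i$. Since $q > 1$, this gives
\[
t^{\eta_i - \eta_j + 1} q^{j - i} \leq t^{l(b) + 1} q^{a(b)} < 1.
\]
Thus Proposition \ref{prop:chi-pos} applies with $q$ and $t$ exchanged. By Proposition \ref{prop:raising},
\[
E_{\mu\nu}(q, t) = \sum_\gamma \chi^{\mu'}_{\mu' - \gamma}(t, q),
\]
where $\gamma \in \ZZ_{\geq 0}^N$ runs over the rearrangements of $\nu'$ with $\mu' - \gamma \in Q_+$. Every term is positive.

If the sum contains a term $\gamma$, then $\mu' - \nu' = (\mu' - \gamma) + (\gamma - \nu') \in Q_+$, which means that $\nu \leq \mu$. Conversely, if $\nu \leq \mu$, then the term $\gamma = \nu'$ occurs. It has $\mu' - \gamma = \sum_i b_i \alpha_i$ and yields (\ref{eq:bound}).
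\end{proof}

\section{Proving positivity at $t = q^{-k}$}

\subsection{Restricted partitions}

Fix a positive integer $k$. For a box $b$ of $\mu$, set $h(b) = k(l(b) + 1) - a(b)$.

\begin{lemma} \label{lem:restricted}
If $\mu$ is restricted, then $h(b) \geq 1$ for every box $b$ of $\mu$. Moreover, no other restricted partition has the same number of boxes as $\mu$ on every ladder.
\end{lemma}
\begin{proof}
If $b = (i, j)$ has leg length $l$, then $\mu_{i + l + 1} \leq j - 1$. Hence $\mu_i \leq j - 1 + k(l + 1)$, which says that $a(b) \leq k(l + 1) - 1$.

If $(i, j) \in \mu$ and $j > k$, then $(i + 1, j - k) \in \mu$. The boxes of $\mu$ therefore occupy the lowest positions on each ladder, so their numbers determine $\mu$.
\end{proof}

\subsection{Reduction to restricted partitions}

The modified Macdonald polynomial $\wH_\mu$ is defined by
\begin{equation} \label{eq:modified}
J_\mu(X; q, t) = t^{n(\mu)} \wH_\mu[X(1 - t); q, t^{-1}],
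\end{equation}
where the brackets denote the substitution $p_m \mapsto (1 - t^m) p_m$ of power sums.

Let $\Hilb_n$ be the Hilbert scheme of ideals of colength $n$ in $\CC[z, w]$. The torus $T = (\CC^*)^2$ acts on it by scaling $z$ and $w$, whose weights we denote by $q$ and $t$. The fixed points are the monomial ideals $I_\mu$, where the monomials outside $I_\mu$ are the $z^{j - 1} w^{i - 1}$ with $(i, j) \in \mu$.

\begin{theorem}[{\cite{Hai}}] \label{thm:haiman}
There is a $T$-equivariant vector bundle on $\Hilb_n$, with a commuting action of $S_n$ on its fibers, whose fiber at $I_\mu$ has bigraded Frobenius characteristic $\wH_\mu(X; q, t)$.
\end{theorem}

\begin{prop} \label{prop:reg}
For every $\mu$ there is a unique restricted partition $\mu^\circ$ with the same number of boxes as $\mu$ on every ladder, and
\[
F^k_\mu(X; q) = q^{k(n(\mu) - n(\mu^\circ))} F^k_{\mu^\circ}(X; q).
\]
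\end{prop}
\begin{proof}
Let $n = |\mu|$, and let $T_k \subset T$ be the one-dimensional subtorus acting with weights $1$ and $k$ on $z$ and $w$. Its fixed points in $\Hilb_n$ are the ideals which are homogeneous for $\deg z = 1$ and $\deg w = k$. These ideals are supported at the origin, so the fixed locus is closed in the punctual Hilbert scheme and hence projective. Let $Z$ be its connected component containing $I_\mu$.

The torus $T$ and the automorphisms $w \mapsto w + cz^k$ for $c \in \CC$ generate a connected solvable group. This group commutes with $T_k$, so it preserves $Z$. By the Borel fixed point theorem, it fixes a point of $Z$. Such a point is a monomial ideal $I_\nu$ which is stable under the derivation $z^k \partial_w$. Applying the derivation to $z^{\nu_{i + 1}} w^i \in I_\nu$ gives $z^{\nu_{i + 1} + k} w^{i - 1} \in I_\nu$. Thus $\nu_i \leq \nu_{i + 1} + k$ for all $i \geq 1$, so $\nu$ is restricted.

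The group $T_k \times S_n$ acts trivially on the connected scheme $Z$. Its character on the fibers of an equivariant vector bundle is therefore constant along $Z$. For the tautological bundle with fiber $\CC[z, w]/I$, this says that $\mu$ and $\nu$ have the same number of boxes on every ladder. So $\mu^\circ = \nu$ exists, and it is unique by Lemma \ref{lem:restricted}. For the bundle of Theorem \ref{thm:haiman}, it says that
\[
\wH_\mu(X; q, q^k) = \wH_{\mu^\circ}(X; q, q^k).
\]
By (\ref{eq:modified}), we have $J_\mu(X; q^{-1}, q^k) = q^{k n(\mu)} \wH_\mu[X(1 - q^k); q^{-1}, q^{-k}]$, and the claim follows.
\end{proof}

\begin{remark}
The dependence of $\wH_\mu$ on $\mu$ only through the monomials $q^{j - 1} t^{i - 1}$ for $(i, j) \in \mu$ goes back to the plethystic formulas of Garsia and Tesler \cite{GT}.
\end{remark}

\subsection{Proof of the main results}

\begin{theorem} \label{thm:main}
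Let $k$ be a positive integer and let $\mu, \nu$ be partitions of the same size. If $\nu \leq \mu^\circ$, then $F^k_{\mu\nu}(q) > 0$ for all real $q > 0$. Otherwise, $F^k_{\mu\nu} = 0$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:reg}, we may assume that $\mu = \mu^\circ$. Then $h(b) \geq 1$ for every box by Lemma \ref{lem:restricted}. For positive $q \neq 1$, the definition of $J_\mu$ gives
\begin{equation} \label{eq:f-e}
F^k_{\mu\nu}(q) = \prod_{b \in \mu} [h(b)] \cdot E_{\mu\nu}(q^{-1}, q^k),
\end{equation}
and each $[h(b)]$ is positive.

If $0 < q < 1$, the pair $(q^{-1}, q^k)$ satisfies the hypotheses of Theorem \ref{thm:real} because $q^{h(b)} < 1$. This gives the claimed signs on $(0, 1)$. In particular, the Laurent polynomial $F^k_{\mu\nu}$ vanishes identically unless $\nu \leq \mu$.

If $q > 1$, we use the identity $P_\mu(X; q, t) = P_\mu(X; q^{-1}, t^{-1})$ of \cite[VI.4.14]{Mac}. It gives $E_{\mu\nu}(q^{-1}, q^k) = E_{\mu\nu}(q, q^{-k})$, to which Theorem \ref{thm:real} again applies.

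It remains to treat $q = 1$ when $\nu \leq \mu$. For $0 < q < 1$, equations (\ref{eq:bound}) and (\ref{eq:f-e}) give
\[
F^k_{\mu\nu}(q) \geq \prod_{b \in \mu} [h(b)] \prod_{i = 1}^{\mu_1 - 1} \prod_{m = 0}^{b_i - 1} \frac{q^{-1} [km + 1]}{[km + k]}.
\]
The right side has a positive limit as $q \to 1$, so $F^k_{\mu\nu}(1) > 0$.
\end{proof}

\begin{theorem} \label{thm:locus}
Let $q, t \neq 1$ be positive real numbers. Then $J_\mu(X; q, t)/(1 - t)^{|\mu|}$ is $e$-positive for all $\mu$ if and only if $t = q^{-k}$ for a positive integer $k$.
\end{theorem}
\begin{proof}
If $t = q^{-k}$, then
\[
\frac{J_\mu(X; q, t)}{(1 - t)^{|\mu|}} = \frac{F^k_\mu(X; q^{-1})}{(1 + q^{-1} + \cdots + q^{1 - k})^{|\mu|}},
\]
which is $e$-positive by Theorem \ref{thm:main}.

Conversely, suppose that all these functions are $e$-positive. The expansion
\[
\frac{J_{(2)}(X; q, t)}{(1 - t)^2} = \frac{1 - qt}{1 - t} \, e_1^2 + \frac{(q - 1)(1 + t)}{1 - t} \, e_2
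\]
shows that $q$ and $t$ lie on opposite sides of $1$. Hence $u_m = (1 - q^m t)/(1 - t)$ is strictly decreasing in $m$, equals $1$ at $m = 0$, and is negative for large $m$. Setting $X = (1, 0, 0, \ldots)$ shows that the coefficient of $e_1^n$ in $J_{(n)}(X; q, t)/(1 - t)^n$ is $u_0 u_1 \cdots u_{n - 1}$. These products can all be non-negative only if $u_k = 0$ for some $k \geq 1$, which means that $t = q^{-k}$.
\end{proof}

\subsection{The Jack limit}

Recall that the integral form Jack polynomial is $J^{(\alpha)}_\mu = \lim_{t \to 1} J_\mu(X; t^\alpha, t)/(1 - t)^{|\mu|}$.

\begin{corr} \label{corr:jack}
For every partition $\mu$ and positive integer $k$, there are positive integers $d_\nu$ such that
\[
k^{|\mu|} J_\mu^{(-1/k)} = \sum_{\nu \leq \mu^\circ} d_\nu \, e_{\nu'}.
\]
In $N$ variables, this polynomial is the character of the $GL_N$-module
\[
\bigoplus_{\nu \leq \mu^\circ} \Big(\Lambda^{\nu_1'} \CC^N \otimes \Lambda^{\nu_2'} \CC^N \otimes \cdots\Big)^{\oplus d_\nu}.
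\]
\end{corr}
\begin{proof}
Taking $t = q^k$ in the limit defining $J_\mu^{(-1/k)}$ gives $k^{|\mu|} J_\mu^{(-1/k)} = F^k_\mu(X; 1)$. The numbers $d_\nu = F^k_{\mu\nu}(1)$ are integers because $F^k_{\mu\nu} \in \ZZ[q^{\pm 1}]$, and their signs are given by Theorem \ref{thm:main}.
\end{proof}

\end{document}
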